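\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label = \textup{(\arabic*)}, ref = \textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{qu}{Question}

\DeclareMathOperator{\WP}{WP}
\newcommand{\subword}{\sqsubseteq}
\newcommand{\scsubword}{\sqsubseteq_{\mathrm{sc}}}
\newcommand{\pinit}{p_{\mathrm{init}}}
\newcommand{\pter}{p_{\mathrm{ter}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title{Groups and Counter Automata by Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuyama proved that a \(G\)-automaton for the word problem of a finitely generated group \(H\), with \(G\) abelian, yields an explicit homomorphism from a subgroup of \(G\) onto a subgroup of finite index in \(H\). His proof rests on Higman's lemma and on B.~H.~Neumann's covering lemma. We give a short, self-contained proof that needs neither. It also bounds the index by the number of states of the automaton, and this bound is sharp.
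\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a group. A \emph{\(G\)-automaton} is a non-deterministic finite automaton whose transitions also carry elements of \(G\); a run counts as successful only if these elements multiply to the identity. Taking \(G = \Z^n\) gives the blind \(n\)-counter automata of Greibach~\cite{Greibach}.

The \emph{word problem} of a finitely generated group is the language of those words in the generators that evaluate to the identity. Restricting the machine that accepts this language often restricts the structure of the group. The model result is that of Muller and Schupp~\cite{MS}, completed by Dunwoody~\cite{Dunwoody}: pushdown automata correspond to virtually free groups. For \(G\)-automata the problem goes back to Elston and Ostheimer~\cite{EO} and to Kambites~\cite{Kambites}.

\begin{qu}
If a \(G\)-automaton accepts the word problem of \(H\), how is \(H\) related to \(G\)?
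\end{qu}

Kambites~\cite{Kambites} showed that a deterministic such automaton exists exactly when some finite index subgroup of \(H\) embeds in \(G\). Over virtually abelian groups, non-determinism does not change the answer.

\begin{thm}[Elder, Kambites, and Ostheimer~\cite{EKO}, 2008]\label{thm-EKO}
For \(G\) virtually abelian and \(H\) finitely generated, some \(G\)-automaton accepts the word problem of \(H\) exactly when some finite index subgroup of \(H\) embeds in \(G\). For \(G = \Z^n\), this means that \(H\) is virtually \(\Z^r\) with \(r \leq n\).
\end{thm}

The original proof passes through Gromov's polynomial growth theorem~\cite{Gromov}. Related classifications are due to Holt, Owens, and Thomas~\cite{HOT} for one-counter automata and to Rino Nesin and Thomas~\cite{RT} for Petri nets. Yuyama~\cite{Yuyama} found a combinatorial proof of Theorem~\ref{thm-EKO}, the simplest earlier one known to us, which also reads a homomorphism off the automaton. He attaches monoids \(M(\mu, p)\) of closed paths to the minimal accepting paths \(\mu\), and bounds the lengths of these paths by Higman's lemma~\cite{Higman}. He then shows that the monoids are downward closed for the scattered subword order, and deduces that every subpath of a member has a short completion to a member. This covers \(H\) by finitely many cosets, and Neumann's lemma~\cite{Neumann} supplies a subgroup of finite index.

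We give a simpler proof of his theorem \cite[Theorem~3]{Yuyama}, for the same monoids and the same homomorphisms. The two numerical bounds below are additions to his statement.

\begin{thm}\label{thm-main}
Let \(A\) be a \(G\)-automaton with vertex set \(V\), where \(G\) is abelian, and assume that \(A\) accepts the word problem of a finitely generated group \(H\). The sets \(M(\mu, p)\) of Definition~\textup{\ref{def-M}} have the following properties.
\begin{enumerate}
\item\label{item-monoid} They form a finite collection of monoids of closed paths in \(A\), with at most \(\abs{V} 2^{\abs{V}}\) distinct members.
\item\label{item-hom} Every \(M(\mu, p)\) induces a surjective homomorphism \(f_{\mu, p}\colon G(\mu, p) \to H(\mu, p)\) between subgroups \(G(\mu, p) \leq G\) and \(H(\mu, p) \leq H\).
\item\label{item-index} Some \(H(\mu, p)\) has index at most \(\abs{V}\) in \(H\).
\end{enumerate}
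\end{thm}

The substance is in \ref{item-index}, and two observations simplify it. First, we need only count how often a path uses each edge. The difference between the counts of two suitable accepting paths is a circulation, and \emph{every} closed path in its support can be pumped. This removes Higman's lemma and the two lemmas on downward closure and short completions. Second, we give the automaton a single word that passes through many elements of \(H\), instead of treating the elements one at a time. While this word is read inside the support, the current vertex determines the current coset. So the pigeonhole principle takes the place of Neumann's lemma, and it gives the optimal bound on the index (Corollary~\ref{cor-sharp}).

From \cite{Yuyama} we keep the definitions, the arguments for closure under products and for \ref{item-hom}, and the idea of running the automaton on a high power of a word. Our choice of two accepting paths follows the usual proof of Dickson's lemma~\cite{Dickson}. Subtracting a closed path from a large multiple of a circulation is a standard device for vector addition systems; see Kosaraju~\cite{Kosaraju}. A pigeonhole argument on states also appears in the growth estimate of~\cite{EKO}. Everything needed for Theorem~\ref{thm-main} is proved below, in Lemma~\ref{lem-Euler} and Section~\ref{section-proof}.

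\section{Preliminaries}

\subsection{Words, subwords, and scattered subwords}

The words over a set \(\Sigma\) form the monoid \(\Sigma^*\), with empty word \(\varepsilon\); the length of \(u\) is \(\abs{u}\). If \(v = x u y\), then \(u\) is a \emph{subword} of \(v\), written \(u \subword v\), and it is a \emph{prefix} when \(x = \varepsilon\). If deleting some letters of \(v\) leaves \(u\), then \(u\) is a \emph{scattered subword} of \(v\), written \(u \scsubword v\).

\subsection{Word problem for groups}

A finitely generated group \(H\) will always come with a finite alphabet \(\Sigma\) and a surjective monoid homomorphism \(\rho\colon \Sigma^* \to H\), chosen arbitrarily. Its \emph{word problem} is \(\WP(H) = \rho^{-1}(1_H)\).

\subsection{Graphs and paths}

Consider a finite directed graph with vertex set \(V\) and edge set \(E\), loops and parallel edges being allowed. We regard paths as words over \(E\), so they may repeat vertices and edges, and we allow an empty path at each vertex. A path from \(p\) to \(p\) is \emph{closed}, with \emph{base} \(p\). Closed paths whose bases are visited by a path \(\alpha\) can be \emph{inserted} into \(\alpha\): each is placed, as an unbroken block, at a point where \(\alpha\) visits its base.

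Let \(\N = \{0, 1, 2, \dotsc\}\). For a path \(\omega\), the vector \([\omega] \in \N^E\) records how often each edge occurs in \(\omega\). Vectors are compared coordinatewise. A \emph{circulation} is a vector \(c \in \N^E\) whose sum over the edges entering any vertex equals its sum over the edges leaving that vertex. Examples are \([\sigma]\) for a closed path \(\sigma\), and \([\alpha'] - [\alpha]\) for paths with the same source, the same target, and \([\alpha] \leq [\alpha']\). We recall the familiar argument behind Euler tours.

\begin{lem}\label{lem-Euler}
Let \(c\) be a circulation. Every path \(\xi\) with \([\xi] \leq c\) is a prefix of a closed path \(\sigma\) with \([\sigma] \leq c\). Moreover, \(c = [\tau_1] + \dotsb + [\tau_r]\) for some \(r \geq 0\) and non-empty closed paths \(\tau_i\).
\end{lem}
\begin{proof}
Prolong \(\xi\) to a longest path \(\sigma\) with \([\sigma] \leq c\). If \(\sigma\) were not closed, it would enter its target more often than it leaves it. Then \(c - [\sigma]\) would be positive on an edge leaving that vertex, and \(\sigma\) could be prolonged. For the second claim with \(c \neq 0\), take \(\xi\) to be a single edge and apply induction to \(c - [\sigma]\).
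\end{proof}

\subsection{\texorpdfstring{\(G\)}{G}-automata}

A \emph{\(G\)-automaton} \(A\) over \(\Sigma\) consists of a graph as above, two vertices \(\pinit\) and \(\pter\), and labelings \(\ell_G\colon E \to G\) and \(\ell_\Sigma\colon E \to \Sigma \cup \{\varepsilon\}\). Both labelings extend to paths by taking products. A path from \(\pinit\) to \(\pter\) is \emph{accepting} if its \(G\)-label is the identity, and \(A\) \emph{accepts} the set of \(\Sigma\)-labels of its accepting paths.

We record two consequences of the main theorem. Neither is used in its proof.

\begin{cor}\label{cor-sharp}
Let \(H\) be finitely generated and virtually abelian. Among automata over abelian groups that accept \(\WP(H)\), the least number of vertices equals the least index of an abelian subgroup of \(H\).
\end{cor}
\begin{proof}
The groups \(H(\mu, p)\) are abelian, so Theorem~\ref{thm-main} gives one inequality. The other comes from the usual coset automaton (cf.~\cite{EO}). Let \(K \leq H\) have a finite right transversal \(T \ni 1_H\). For \(t \in T\) and \(a \in \Sigma\), draw an edge from \(t\) to the representative \(t'\) of \(K t \rho(a)\), with labels \(a\) and \(t \rho(a) (t')^{-1} \in K\). The path that reads \(u\) from \(1_H\) ends at the representative \(s\) of \(K \rho(u)\) and has \(K\)-label \(\rho(u) s^{-1}\). With \(\pinit = \pter = 1_H\), this \(K\)-automaton therefore accepts \(\WP(H)\).
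\end{proof}

\begin{cor}
Theorem~\textup{\ref{thm-EKO}} follows from Theorem~\textup{\ref{thm-main}}.
\end{cor}
\begin{proof}
If a finite index subgroup of \(H\) embeds in \(G\), use its coset automaton. For the converse we may take \(G\) abelian, because passing to a finite index subgroup of \(G\) does not change the class of accepted languages \cite[Proposition~2 of the arXiv version]{EKO}. A subgroup \(H(\mu, p)\) of finite index is finitely generated and abelian, so it has a free abelian subgroup of finite index. Lifting a basis through \(f_{\mu, p}\) embeds the latter in \(G\).
\end{proof}

\section{Proof of the main theorem}\label{section-proof}

Let \(G\), \(H\), and \(A\) be as in Theorem~\ref{thm-main}, with \(G\) written additively. Put \(\ell_H = \rho \circ \ell_\Sigma\), so that \(\ell_H(\alpha) = 1_H\) for every accepting path \(\alpha\). For \(c \in \N^E\) put \(\ell_G(c) = \sum_{e \in E} c(e) \ell_G(e)\). Since \(G\) is abelian, \(\ell_G([\omega]) = \ell_G(\omega)\) for every path \(\omega\).

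\begin{defi}[{\cite[Definitions~1--3]{Yuyama}}]\label{def-M}
An accepting path \(\mu = e_1 \dotsm e_m\) (\(e_i \in E\)) is \emph{minimal} if no shorter accepting path is a scattered subword of it. For such \(\mu\), a closed path is \emph{pumpable in \(\mu\)} if it is a subword of one of the \(\gamma_j\) in some accepting path
\begin{equation}\label{eq-gaps}
\gamma_0 e_1 \gamma_1 \dotsm e_m \gamma_m.
\end{equation}
For \(p \in V\), the set \(M(\mu, p)\) consists of the closed paths with base \(p\) that are empty or pumpable in \(\mu\).
\end{defi}

\begin{lem}\label{lem-monoid}
The set \(M(\mu, p)\) is a monoid under concatenation, and it depends only on \(p\) and on the set of vertices visited by \(\mu\).
\end{lem}
\begin{proof}
Call a finite list of closed paths \emph{null} if their bases are visited by \(\mu\) and their \(G\)-labels sum to \(0\). The \(\gamma_j\) in \eqref{eq-gaps} form a null list, and inserting any null list into \(\mu\) gives an accepting path. So a non-empty closed path is pumpable exactly when it is a subword of a member of a null list. This proves the second claim. For the first, let \(\sigma, \tau \in M(\mu, p)\) be non-empty, and take null lists with members \(\beta \sigma \gamma\) and \(\beta' \tau \gamma'\). Join the lists, and replace these two members by \(\beta \sigma \tau \gamma\) and \(\beta' \gamma'\). The new list is null, so \(\sigma \tau \in M(\mu, p)\).
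\end{proof}

Let \(G(\mu, p)\) and \(H(\mu, p)\) be the subgroups generated by \(\ell_G(M(\mu, p))\) and \(\ell_H(M(\mu, p))\).

\begin{lem}\label{lem-hom}
The rule \(\ell_G(\sigma) \mapsto \ell_H(\sigma)\), for \(\sigma \in M(\mu, p)\), extends to a surjective homomorphism \(f_{\mu, p}\colon G(\mu, p) \to H(\mu, p)\).
\end{lem}
\begin{proof}
Let \(\sigma \neq \tau\) in \(M(\mu, p)\) have the same \(G\)-label. One of them, say \(\sigma\), is non-empty and so occurs in an accepting path \(\beta \sigma \gamma\). Then \(\beta \tau \gamma\) is accepting too, and cancellation in \(H\) gives \(\ell_H(\sigma) = \ell_H(\tau)\). The rule is thus a well-defined monoid homomorphism, and its image \(\ell_H(M(\mu, p))\) is commutative. Extend it by
\[
f_{\mu, p}\bigl(\ell_G(\sigma) - \ell_G(\tau)\bigr) = \ell_H(\sigma) \ell_H(\tau)^{-1} \qquad (\sigma, \tau \in M(\mu, p)).
\]
This is unambiguous: if \((\sigma', \tau')\) gives the same difference, then \(\sigma \tau'\) and \(\sigma' \tau\) have the same \(G\)-label, hence the same \(H\)-label. By commutativity, \(f_{\mu, p}\) is a homomorphism onto \(H(\mu, p)\).
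\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem-key}
For every \(w \in \WP(H)\) there are a minimal accepting path \(\mu\), a vertex \(p\), and a path \(\omega\) from \(p\) with \(\Sigma\)-label \(w\), such that any two prefixes \(\xi, \xi'\) of \(\omega\) with the same target satisfy \(\xi \eta, \xi' \eta \in M(\mu, p)\) for some path \(\eta\).
\end{lem}
\begin{proof}
Choose accepting paths for \(w, w^2, w^3, \dotsc\). Every sequence in \(\N\) has a constant or a strictly increasing subsequence. Using this once per edge, we get a subsequence \(\alpha_1, \alpha_2, \dotsc\) of our paths along which the number of occurrences of each edge is constant or strictly increasing. Let \(D\) be the set of edges of the second kind. Then
\[
c = [\alpha_2] - [\alpha_1]
\]
is a circulation, it is positive exactly on \(D\), and \(\ell_G(c) = 0\). Let \(\mu\) be a shortest accepting path with \(\mu \scsubword \alpha_2\); it is minimal.

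Every non-empty closed path \(\sigma \in D^*\) is pumpable in \(\mu\). Indeed, Lemma~\ref{lem-Euler}, applied to the circulation \(\abs{\sigma} c - [\sigma]\), gives non-empty closed paths \(\tau_i \in D^*\) with
\[
[\sigma] + [\tau_1] + \dotsb + [\tau_r] = \abs{\sigma} c.
\]
As \(\alpha_2\) uses every edge of \(D\), we can insert \(\sigma, \tau_1, \dotsc, \tau_r\) into \(\alpha_2\). The result is accepting because \(\ell_G(c) = 0\). It still contains the scattered copy of \(\mu\), which avoids the inserted block \(\sigma\), as required.

All the \(\alpha_i\) have the same number of occurrences of edges outside \(D\), while they split into more and more consecutive subpaths with \(\Sigma\)-label \(w\). Hence one such subpath \(\omega\) lies in \(D^*\). Let \(p\) be its source, and let \(\xi, \xi'\) be prefixes of \(\omega\) with the same target. Since \([\xi] \leq \abs{\xi} c\), Lemma~\ref{lem-Euler} gives a path \(\eta \in D^*\) from that target back to \(p\). Both \(\xi \eta\) and \(\xi' \eta\) are closed paths in \(D^*\) with base \(p\), so they belong to \(M(\mu, p)\).
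\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemmas~\ref{lem-monoid} and~\ref{lem-hom} give \ref{item-monoid} and \ref{item-hom}. Suppose that \ref{item-index} fails. There are only finitely many subgroups \(H(\mu, p)\), so some finite set \(F = \{h_1, \dotsc, h_k\} \subseteq H\) meets more than \(\abs{V}\) right cosets of each of them. Choose words \(u_i\) and \(v_i\) representing \(h_i\) and \(h_i^{-1}\), and let \(\mu\), \(p\), \(\omega\) be given by Lemma~\ref{lem-key} for
\[
w = u_1 v_1 u_2 v_2 \dotsm u_k v_k \in \WP(H).
\]
Each \(h_i\) is represented by a prefix of \(w\), and so is the \(H\)-label of a prefix of \(\omega\). If two prefixes \(\xi, \xi'\) of \(\omega\) have the same target, then
\[
\ell_H(\xi) \ell_H(\xi')^{-1} = \ell_H(\xi \eta) \ell_H(\xi' \eta)^{-1} \in H(\mu, p).
\]
Hence \(F\) meets at most \(\abs{V}\) right cosets of \(H(\mu, p)\), a contradiction.
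\end{proof}

\begin{rem}
In \cite{Yuyama} the collection is finite because the minimal accepting paths are pairwise incomparable under \(\scsubword\), and by Higman's lemma every such set of words over a finite alphabet is finite. We did not need this fact. By Lemma~\ref{lem-monoid}, keeping one \(\mu\) for each vertex set that occurs gives a finite family of pairs \((\mu, p)\) that accounts for all the monoids, and hence for all the homomorphisms.
\end{rem}

\end{document}
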